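# The sharp threshold for global short pulse solutions of two-dimensional quasilinear wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Xin and Yin proved global existence for 2D quasilinear wave equations with a $k$-th null condition and outgoing short pulse data when the smallness exponent satisfies $\varepsilon_0<k/(k+1)$. We prove global existence at the endpoint, up to the sharp size of the profile, and determine the asymptotic lifespan beyond it. We also allow quadratic nonlinearities, weaken the outgoing constraint, and remove it entirely for $\varepsilon_0<1/2$. For the Chaplygin gas we extend the range $\varepsilon_0<1/2$ to all $\varepsilon_0<1$, and to small amplitudes independent of the pulse width.

## 1. Introduction

Consider
$$g^{\alpha\beta}(\partial\phi)\,\partial_\alpha\partial_\beta\phi=0,\qquad t\ge1,\ x\in\mathbb R^2,\tag{1}$$
where $g$ is smooth and symmetric and $g(0)=m=\operatorname{diag}(-1,1,1)$. We restrict $g$ to a neighbourhood of $0$ on which $g^{00}<0$ and $(g^{ij})>0$. Let $T^*$ be the maximal existence time of the smooth solution. Christodoulou's short pulse data are
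$$(\phi,\partial_t\phi)|_{t=1}=\big(\delta^{2-\varepsilon_0}\phi_0,\ \delta^{1-\varepsilon_0}\phi_1\big)\big(\tfrac{r-1}{\delta},\theta\big),\tag{2}$$
with $\phi_i(s,\theta)$ smooth and supported in $-1\le s\le0$. The usual *outgoing constraint* is
$$\phi_1+\partial_s\phi_0=O(\delta)\quad\text{in }C^\infty.\tag{3}$$

### 1.1 Previous results

* Let $g=m+O(|\partial\phi|^k)$, $k\ge2$, satisfy the $k$-th null condition. Under (3), Ding, Xin and Yin [1] proved global existence for $\varepsilon_0<k/(k+1)$, with $|\partial\phi|\lesssim\delta^{1-\varepsilon_0}t^{-1/2}$ and $|\phi|\lesssim\delta^{1-\varepsilon_0}t^{1/2}$.
* If in addition the $(k+1)$-th null condition fails, they proved in [2] that blowup occurs for $\varepsilon_0>k/(k+1)$ when $M>0$, and for $\varepsilon_0=k/(k+1)$ when $M>k-1$. Here $M$ is the number (7) below, written $(k+1)\Xi$ in [2]. Their theorem gives upper bounds for $T^*$.
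* For the irrotational Chaplygin gas they proved global existence for $\varepsilon_0<1/2$ under (3) [3]. The general equation with the first and second null conditions is left open in [3, §1.1].
* For the relativistic membrane, Wang and Wei [4] treated $\varepsilon_0=1$, under constraints on high powers of $\partial_t+\partial_r$ applied to the solution at $t=1$.

### 1.2 Results

Let $n=dr-dt$, $\bar n=dr+dt$ and $e=r\,d\theta$. For covectors $\xi,\xi'$ write $g^{\xi\xi'}=g^{\alpha\beta}\xi_\alpha\xi'_\beta$; superscripts $t,r$ stand for $dt,dr$. Define
$$G(\lambda,\theta)=g^{nn}(\lambda n),\qquad B(\lambda,\theta)=g^{ne}(\lambda n).$$
We assume, for integers $3\le q\le\infty$ and $1\le j\le q$, that
$$G=\gamma(\theta)\lambda^q+O(\lambda^{q+1}),\qquad B=O(\lambda^j).\tag{4}$$
We allow $\gamma\equiv0$. An infinite exponent means that the function vanishes for small $\lambda$. We set $a^\infty=0$, and $\gamma=M=0$ if $q=\infty$. With $(q,j)=(3,1)$, assumption (4) says exactly that the first and second null conditions hold.

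Fix smooth $f_0,f_1$ supported in $-1\le s\le 0$, and fix $0<\eta\le\frac12$. We take the data
$$(\phi,\partial_t\phi)|_{t=1}=\big(a\delta f_0,\ -a\,\partial_sf_0+bf_1\big)\big(\tfrac{r-1}{\delta},\theta\big).\tag{5}$$
Parameters $a,\delta>0$ and $b$ are *admissible* if
$$0\le b\le\min(a,\delta^{1/2+\eta}),\qquad a^{2j}\le\max(\delta,a^q).\tag{6}$$
For $a\le1$ the second condition is automatic when $2j\ge q$. Put
$$M_0(s,\theta)=-\gamma(\theta)\,\partial_s\big((\partial_sf_0)^q\big),\qquad M=\max M_0\ge0.\tag{7}$$

**Theorem 1 (global existence).** *Assume (4), and let $L>0$ satisfy $LM<q-2$. There are $c,C>0$ such that, for all admissible parameters with $a,\delta\le c$ and $a^q\le L\delta$, the solution of (1), (5) is global. With $\varepsilon=a+b\delta^{-1/2}$, it satisfies*
$$|\partial\phi|\le C\varepsilon t^{-1/2},\qquad|\phi|\le C\varepsilon\delta\log(1/\delta).$$

**Theorem 2 (lifespan).** *Assume (4) and $M>0$. Consider admissible parameters with $a,\delta\to0$ and $a^q/\delta\to\ell$, where $(q-2)/M<\ell\le\infty$.*

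*(i) If $\ell<\infty$, then $T^*\to\big(1-\frac{q-2}{\ell M}\big)^{-2/(q-2)}$.*

*(ii) If $\ell=\infty$, then $\limsup\frac{a^q}{\delta}(T^*-1)\le 2/M$.*

*(iii) If $\ell=\infty$ and $b=O(a^{q+1})$, then $\frac{a^q}{\delta}(T^*-1)\to2/M$.*

*In (i) and (iii), $\partial\phi$ stays uniformly small and $\partial_r^2\phi$ is unbounded as $t\uparrow T^*$.*

Both theorems are uniform for $f_1$ in a bounded subset of $C^\infty$.

### 1.3 What is new

The data (2), (3) correspond to $a=\delta^{1-\varepsilon_0}$ and $b=a\delta$. The data (2) with no constraint correspond to $b=a$.

1. **The endpoint.** The equations of [1] satisfy (4) with $(q,j)=(k+1,k)$. So Theorem 1 contains the main theorem of [1], with a better bound on $\phi$. It extends that theorem to $\varepsilon_0=k/(k+1)$ whenever $M<k-1$. By [2] or Theorem 2, the constant $k-1$ is optimal.

2. **The exact lifespan.** Theorem 2 shows that both upper bounds of [2] are limits.

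3. **No outgoing constraint.** For every equation with the first and second null conditions, the data (2) with arbitrary $\phi_0,\phi_1$ give a global solution if $\varepsilon_0<1/2$ and $\delta$ is small. Under (3) this also holds for $\varepsilon_0=1/2$. This settles the problem left open in [3].

4. **The full range when $G=B=0$.** This class contains the Chaplygin gas, whose symbol at $p=\partial\phi$ is $-(\xi_0+p'\cdot\xi')^2+(1+2p_0+|p'|^2)|\xi'|^2$, with primes denoting spatial parts. It also contains all equations with a Lagrangian $\mathcal L(m^{\alpha\beta}\partial_\alpha\phi\,\partial_\beta\phi)$. Under (3), these equations have global solutions for every $\varepsilon_0<1$. The same holds for $\varepsilon_0=1$ if the data are multiplied by a small constant independent of $\delta$.

5. **All variational equations.** For an Euler–Lagrange equation one can take $j=q$. Hence, if its first failing null condition has order $q\ge3$, the critical exponent is $1-1/q$, whatever lower order null terms are present.

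To verify the last claim, let $C_e(\lambda,\theta)$ be the derivative of $g^{nn}(p)$ at $p=\lambda n$ in the direction $e$. Since $\partial_\theta n=e$,
$$\partial_\theta G=\lambda C_e+2B.\tag{8}$$
If $g$ is the Hessian of a Lagrangian, then $C_e=\partial_\lambda B$. Thus $\partial_\lambda(\lambda^2B)=\lambda\,\partial_\theta G$, and $B=O(\lambda^q)$. Multiplying $g$ by a nonvanishing factor does not change these orders.

We do not decide the borderline case $\ell M=q-2$, or the range excluded by (6) when $2j<q$. For the membrane, [4] allows larger profiles than we do, under its stronger constraints.

### 1.4 Method

As in [1, 9], we treat separately an initial layer, a strip along the outgoing cone, and the interior. In the strip the leading behaviour is a Burgers equation, as in the lifespan theory of John and Hörmander [7]. We remove the Burgers flow by a contact transformation, a variant of Alinhac's geometric blowup [5]. The resulting fully nonlinear equation degenerates in the same way at a shock and at $t=\infty$, so one energy estimate covers both. That estimate uses Christodoulou's observation [8] that compression produces a spacetime term of good sign.

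In the interior we centre Klainerman's vector fields at the focus of the incoming pulse and use Alinhac's ghost weight [6].

## 2. Conventions and a transport lemma

Equation (1) is equivalent to a homogeneous symmetric hyperbolic system for $\partial\phi$. We use its standard local theory [10, Ch. 2], [7, §6.4]: local existence, tame $H^N$ estimates, finite propagation speed, and continuation while $\partial\phi$ is small and $\partial^2\phi$ is bounded.

We work along a sequence of admissible parameters with $a,\delta\to0$ and $a^q/\delta\to\ell$, in one of two cases:

* **(G)** $\ell<\infty$ and $\ell M<q-2$;
* **(B)** $M>0$ and $\ell M>q-2$.

This suffices for Theorem 1, since counterexamples with $c\to0$ and $C\to\infty$ would have a subsequence of type (G). All estimates are asserted for sufficiently late members of the sequence, with uniform constants.

Put
$$\Lambda=\max(1,a^q/\delta),\quad \zeta=\delta\Lambda=\max(\delta,a^q),\quad \zeta_1=\zeta+b/a,\quad h=(\delta/\Lambda)^{1/2}.$$
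Then $\zeta,h\to0$, and by (6)
$$\delta\le h,\qquad a^j/\Lambda\le h.\tag{9}$$

We write $u=\mathcal O(c)$ on a set if each derivative of $u$, of any order $\ge0$ in the coordinates in use, is $O(c)$ at the points of that set. A coefficient function is *regular* if each of its derivatives is bounded on the relevant bounded sets, uniformly along the sequence. The letter $F$ denotes regular functions.

Given a coordinate $z$, we call $V$ *$z$-slow* if $\partial_z^kV=\mathcal O(\zeta^k)$ for all $k\ge0$.

**Lemma 3.** *Let $V=\mathcal O(1)$ on $\mathcal D$ satisfy $(Y+c)V_z=\zeta F$. Suppose that $c$, $F$ and the coefficients of the vector field $Y$ are regular functions of $\zeta z$, the other coordinates, and $D^{\le2}V$. Suppose also that every point of $\mathcal D$ is joined to $\Sigma\subset\mathcal D$ by an integral curve of $Y$ in $\mathcal D$ of bounded parameter length. If $V$ is $z$-slow on $\Sigma$, then it is $z$-slow on $\mathcal D$.*

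*Proof.* Suppose $\partial_z^iV=\mathcal O(\zeta^i)$ for $i\le k$. By the chain rule the same holds for $c$, $F$ and the coefficients of $Y$. Applying $\partial_z^k$ to the equation gives $(Y+c)\partial_z^{k+1}V=\mathcal O(\zeta^{k+1})$. Integrating this equation and its derivatives along $Y$ gives $\partial_z^{k+1}V=\mathcal O(\zeta^{k+1})$. ∎

## 3. The initial layer

Let $T=(t-1)/\delta$, $R=(r-1)/\delta$, $s=R-T$, $v=R+T$, and write $\phi=a\delta V(s,v,\theta)$.

In the variables $(T,R,\theta)$, the symmetric system for $\partial\phi$ has regular coefficients and data $\mathcal O(a)$. Hence the solution exists beyond $T=10$, and $\partial\phi=\mathcal O(a)$ for $T\le10$. It is supported in $\{s\le0,\ v\ge-1\}$, so $V=\mathcal O(1)$.

We have $\partial\phi=a(V_sn+V_v\bar n+\delta r^{-1}V_\theta e)$, and (1) becomes
$$\begin{aligned}&g^{nn}V_{ss}+2g^{n\bar n}V_{sv}+g^{\bar n\bar n}V_{vv}+\frac\delta r\big[2g^{ne}V_{s\theta}+2g^{\bar ne}V_{v\theta}+g^{ee}(V_s+V_v)\big]\\&\qquad+\frac{\delta^2}{r^2}\big[g^{ee}V_{\theta\theta}-2g^{re}V_\theta\big]=0.\end{aligned}\tag{10}$$
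Here $g^{n\bar n}=2+\mathcal O(a)$. Since $a^q\le\zeta$ and $\bar n(\theta)=-n(\theta+\pi)$, assumption (4) gives
$$g^{nn}=\zeta F+aV_vF,\qquad g^{\bar n\bar n}=\zeta F+aV_sF.\tag{11}$$

**Lemma 4.** *At the points of $\{T=10\}$:*

*(a) $V=f_0(s,\theta)+\mathcal O(\zeta_1)$;*

*(b) $V$ is $v$-slow for $s\ge-18$;*

*(c) $V$ and $V_v/\zeta_1$ are $s$-slow for $s\le-3$;*

*(d) $\partial_s^i\partial_v^kV=\mathcal O(\zeta^{i+k})$ for $-18\le s\le-3$.*

*Proof.* By (11), equation (10) can be written in each of the forms
$$(Y+c)V_v=\zeta F,\qquad(\bar Y+\bar c)V_s=\zeta F,$$
where $Y=4\partial_s+o(1)$ and $\bar Y=4\partial_v+o(1)$. At $T=0$ we have $V_v=bf_1/(2a)$. The first form therefore gives $V_v=\mathcal O(\zeta_1)$ for $T\le10$, and (a) follows.

Apply Lemma 3 to the first form on $\{T\le10,\ s\le0,\ v+s/10\ge0\}$, with $\Sigma=\{s=0\}$, where $V$ vanishes to infinite order. This proves (b). Apply it to the second form on $\{T\le10,\ v\ge-1,\ s+1+(v+1)/10\le0\}$, with $\Sigma=\{v=-1\}$. This proves the first half of (c).

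Where $V$ is $s$-slow, (10) and (11) give
$$\partial_sV_v=\zeta(c_1\partial_v+c_2\partial_\theta+c_3)V_v+\zeta^2c_4$$
with $s$-slow $c_i$. Since $\zeta\le\zeta_1$, induction gives $\partial_s^kV_v=\mathcal O(\zeta_1\zeta^k)$. This completes (c).

In (d), the unmixed derivatives are covered by (b) and (c). Suppose (d) holds up to total order $k+1$. Solve (10) for $V_{sv}$ and apply $k$ derivatives in $(s,v)$. The coefficients of $V_{ss}$ and $V_{vv}$ are $\mathcal O(\zeta)$ by (11), and their derivatives of order $1\le i\le k$ are $\mathcal O(\zeta^i)$. Derivatives of $V$ of order $k+2$ are at worst $\mathcal O(\zeta^{k+1})$. Thus these terms are $\mathcal O(\zeta^{k+2})$, and so are the terms with factors $\delta$ and $\delta^2$. ∎

## 4. The outgoing strip

### 4.1 The equation

Let $t_1=1+10\delta$, $\rho=t^{-1/2}$, $\rho_1=t_1^{-1/2}$, and set
$$\tau=\Lambda(\rho_1-\rho),\qquad s=\frac{r-t}{\delta},\qquad\phi=a\delta\rho\,U(\tau,s,\theta),\qquad\chi=\frac tr=\frac1{1+\delta\rho^2s}.$$
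In terms of §3, the new $\partial_\tau$ and $\partial_s$ are $4\zeta^{-1}\rho^{-3}\partial_v$ and $\partial_s+\partial_v$. Lemma 4 therefore gives, at $\tau=0$,
$$U=\mathcal O(1)\ \text{ for } s\ge-18,\qquad U\text{ is $s$-slow for }-18\le s\le-3.\tag{12}$$

The gradient is $\partial\phi=\lambda n+p_t\,dt+p_ee$, where
$$\lambda=a\rho U_s,\qquad p_t=\tfrac12a\zeta\rho^3(\rho U_\tau-U/\Lambda),\qquad p_e=a\delta\rho^3\chi U_\theta.\tag{13}$$
Dividing (1) by $a\Lambda\rho^4$ gives $\mathcal E=0$, where
$$\begin{aligned}\mathcal E={}&g^{nt}U_{\tau s}+\frac{g^{nn}}{\zeta\rho^3}U_{ss}+\frac{2\chi g^{ne}}{\Lambda\rho}U_{s\theta}+\frac{\chi g^{ee}-g^{nt}}{\Lambda\rho}U_s\\&+\tfrac14\delta g^{tt}\big(\Lambda\rho^3U_{\tau\tau}-5\rho^2U_\tau+3\rho U/\Lambda\big)+\delta\rho\chi g^{te}\big(\rho U_{\tau\theta}-U_\theta/\Lambda\big)\\&+h^2\rho\chi^2\big(g^{ee}U_{\theta\theta}-2g^{re}U_\theta\big).\end{aligned}\tag{14}$$

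Taylor expansion about $\lambda n$ gives
$$g^{nn}=G+p_tF(\lambda,p_t,\theta)+p_e(C_e+p_tF+p_eF),\qquad g^{ne}=B+p_tF+p_eF,$$
and $C_e=O(\lambda^{j-1})$ by (8). Insert these in (14). All negative powers of $\rho$ cancel, because $q\ge3$ and both $g-m$ and $\chi-1$ contain a factor $\rho$. Every occurrence of a $\theta$-derivative of $U$ carries a factor $\delta$ or $a^j/\Lambda$. By (9),
$$\mathcal E=U_{\tau s}+\Theta'(\tau)\gamma\,U_s^q\,U_{ss}-(a+\zeta)F_0-hF_1,\qquad\Theta=\frac{a^q}{\delta}\,\frac{\rho_1^{q-2}-\rho^{q-2}}{q-2}.\tag{15}$$
Here $F_0,F_1$ are regular functions of $(\tau,s,\theta,D^{\le2}U)$ and are affine in $D^2U$. The function $F_0$ **involves no $\theta$-derivative of $U$**. If $q=\infty$, all terms containing $\Theta$ are absent.

In case (G), put $\bar\tau=\Lambda\rho_1$, which corresponds to $t=\infty$. In case (B), fix $\iota>0$ with $\ell M>(1+\iota)(q-2)$ and define $\bar\tau$ by $M\Theta(\bar\tau)=1+\iota$. In that case $\rho$ and $\Theta'=a^q\zeta^{-1}\rho^{q-3}$ are bounded below on $[0,\bar\tau]$.

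In both cases $\bar\tau$ is comparable to $1$. Let $\tau_*=\min(\bar\tau,\tau(T^*))$.

### 4.2 A contact transformation

Let $K(\tau,\theta,w)=\Theta(\tau)\gamma(\theta)w^{q+1}/(q+1)$. Evaluating at $w=U_s$, define
$$\sigma=s-K_w,\qquad\Phi=U-wK_w+K.$$
Then $d\Phi=w\,d\sigma+(U_\tau+K_\tau)\,d\tau+(U_\theta+K_\theta)\,d\theta$. Wherever $(\tau,\sigma,\theta)$ are coordinates, it follows that
$$U_s=\Phi_\sigma,\quad U_\tau=\Phi_\tau-K_\tau,\quad U_\theta=\Phi_\theta-K_\theta,\quad s=S:=\sigma+K_w(\tau,\theta,\Phi_\sigma).\tag{16}$$
Set
$$\mu=S_\sigma=1+K_{ww}\Phi_{\sigma\sigma}=(1-K_{ww}U_{ss})^{-1}.\tag{17}$$
The old derivatives $\partial_s,\partial_\tau,\partial_\theta$ become
$$\mu^{-1}\partial_\sigma,\qquad\partial_\tau-\mu^{-1}S_\tau\partial_\sigma,\qquad\partial_\theta-\mu^{-1}S_\theta\partial_\sigma.$$
Hence $\mu D^2U$ is a polynomial in $D^2\Phi$ with regular coefficients. In particular $\mu(U_{\tau s}+K_{\tau w}U_{ss})=\Phi_{\tau\sigma}$. Since (15) is affine in $D^2U$, we obtain
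$$\mathcal F:=\mu\mathcal E=\Phi_{\tau\sigma}-(a+\zeta)\tilde F_0-h\tilde F_1.\tag{18}$$
The $\tilde F_i$ are regular functions of $(\tau,\sigma,\theta,D^{\le2}\Phi)$ and contain no negative power of $\mu$. Again $\tilde F_0$ involves no $\theta$-derivative of $\Phi$.

Let $\Phi^0(\sigma,\theta)=U(0,\sigma,\theta)$ and
$$\mathcal D_{\tau'}=\{0\le\tau\le\tau',\ -18+\tau/\bar\tau\le\sigma\le0,\ \theta\in\mathbb S^1\}.$$

**Proposition 5.** *For every $\tau'<\tau_*$, the transformation is defined on $\mathcal D_{\tau'}$, with $\mu>0$. Uniformly in $\tau'$, the difference $\Phi-\Phi^0$ tends to zero with all derivatives, and*
$$\mu=1-\Theta(\tau)M_0(\sigma,\theta)+o(1).\tag{19}$$

To prove this, fix an even $N\ge14$. Suppose that the transformation exists on $\mathcal D_{\tau'}$, with $\mu>0$ and
$$\|\Phi-\Phi^0\|_{C^{N/2+2}(\mathcal D_{\tau'})}\le c_1,\tag{20}$$
where $c_1$ is a small constant. Note that $S=0$ on $\sigma=0$, and that $\Phi$ vanishes there to infinite order.

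If $\ell=0$, then $\Theta\to0$ with all derivatives. If $\ell>0$, then $a\gtrsim\delta^{1/3}$, so $\zeta_1\to0$ and $\Phi^0\to f_0$ by Lemma 4(a). In either case
$$\mu=1-\Theta M_0+O(c_1)+o(1)\quad\text{in }C^1.\tag{21}$$

### 4.3 The linearized operator

Let $\mathfrak g$ be the symmetric matrix $\partial\mathcal F/\partial(D^2\Phi)$ along the solution, and let $\mathcal P=\mathfrak g^{ik}\partial_i\partial_k$. We first identify $\mathfrak g$.

Write $x=(\tau,s,\theta)$, $\xi=(\tau,\sigma,\theta)$ and $J=\partial\xi/\partial x$, so that $\det J=1/\mu$. The chain rule reads $D^2U\,J^{-1}=\partial(DU)/\partial\xi$. Vary $D^2\Phi$ by $\dot H$, keeping $(\xi,\Phi,D\Phi)$ fixed. By (16), the resulting variation $\dot U$ of $D^2U$ satisfies
$$(\dot UJ^{-1})_{ik}=\dot H_{ik}-(K_{iw}+K_{ww}U_{is})\dot H_{\sigma k}=(J^T\dot H)_{ik},$$
where $K_{sw}=0$. Since $\mathcal E=0$ on the solution, we get $\mathfrak g=\mu JAJ^T$, where $A^{ik}=h^2\rho^{-3}g(dx^i,dx^k)$ is the principal matrix of (14).

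Thus $\mathfrak g$ is a positive multiple of $g$, written in the new coordinates. Using $d\tau=\frac12\Lambda\rho^3dt$, $ds=n/\delta$ and $d\theta=\rho^2\chi e$, we find
$$\det\mathfrak g=\tfrac14h^2\rho\mu\chi^2\det g.\tag{22}$$

Now let $y=\theta/h$, so that $\partial_y=h\partial_\theta$, and let the indices $A,A'$ range over $\tau,\sigma$. By (18) and (20), in $C^1$ we have
$$(\mathfrak g^{AA'})=\begin{pmatrix}0&1/2\\1/2&0\end{pmatrix}+o(1),\qquad\mathfrak g^{Ay}=O(1).$$
Completing the square and using (22) gives
$$\mathfrak g(d\psi,d\psi)=\mathfrak g^{AA'}E_A\psi\,E_{A'}\psi+\kappa\psi_y^2,\qquad E_A=\partial_A+b_A\partial_y,\qquad\kappa=\rho\mu(1+o(1)).\tag{23}$$
The $b_A$ are bounded in $C^1$, and the $o(1)$ is also in $C^1$. Write $\nabla=(\partial_\tau,\partial_\sigma,\partial_y)$.

**Lemma 6.** *Let $f=\nu\tau-\sigma$, with $\nu>0$ and $c_1$ sufficiently small. For all large $\varpi$ and all smooth $\psi$ vanishing to infinite order on $\sigma=0$,*
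$$\int_{\mathcal D_{\tau'}}e^{-\varpi f}|\nabla\psi|^2\le\frac C\varpi\int_{\mathcal D_{\tau'}}e^{-\varpi f}|\mathcal P\psi|^2+C\int_{\tau=0}|\nabla\psi|^2.$$
*The constants do not depend on $\varpi$, on $\tau'$, or on a lower bound for $\rho\mu$.*

*Proof.* Let $X=-\mathfrak g^{ik}f_k\partial_i$. By (23), $X=\frac12(E_\tau-\nu E_\sigma)+o(1)E$. We claim that
$$X\kappa\le-c+C\kappa\qquad\text{for some }c>0.\tag{24}$$
Since $h\to0$, (21) gives
$$2X\kappa=-\mu/\Lambda-\rho\,\Theta'M_0+O(\nu+c_1)+o(1).$$
In case (G), $\Lambda$ is bounded and $\mu$ is bounded below. Then $\rho\le C\kappa$, and (24) follows. In case (B), wherever $\mu\le\frac14$ we have $\Theta M_0\ge\frac12$, so $\rho\Theta'M_0$ is bounded below. Elsewhere $\kappa$ is bounded below. This proves (24) for small $\nu$ and $c_1$, which we now fix.

Define the current
$$\mathcal J^i=e^{-\varpi f}\big(-\mathfrak g^{ik}\psi_k\,X\psi+\tfrac12X^i\,\mathfrak g(d\psi,d\psi)\big).$$
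Then $\partial_i\mathcal J^i=e^{-\varpi f}(-\varpi Q-\mathcal P\psi\,X\psi+\mathcal R)$, where
$$Q=(X\psi)^2+\tfrac12(Xf)\,\mathfrak g(d\psi,d\psi)=(1+o(1))\Big(\tfrac14(E_\tau\psi)^2+\tfrac{\nu^2}4(E_\sigma\psi)^2+\tfrac\nu2\kappa\psi_y^2\Big)$$
and
$$\mathcal R=-(\partial_i\mathfrak g^{ik})\psi_kX\psi-\mathfrak g^{ik}\psi_k(\partial_iX^l)\psi_l+\tfrac12(\partial_iX^i)\,\mathfrak g(d\psi,d\psi)+\tfrac12(X\mathfrak g^{ik})\psi_i\psi_k.$$
By (23) and (24),
$$\mathcal R\le\tfrac12(X\kappa)\psi_y^2+C\big(|E\psi|+\kappa|\psi_y|\big)|\nabla\psi|\le-\tfrac c4\psi_y^2+CQ.$$
Since $|X\psi|^2\le CQ$, for large $\varpi$ we get
$$\partial_i\mathcal J^i\le e^{-\varpi f}\big(-c'|\nabla\psi|^2+C\varpi^{-1}|\mathcal P\psi|^2\big).$$

Integrate this over $\mathcal D_{\tau'}$. There is no flux through $\sigma=0$. The covector $d\tau$ is timelike because $g^{00}<0$. By the form of $(\mathfrak g^{AA'})$, the covectors $df$ and $d(\tau/\bar\tau-\sigma)$ are timelike and lie in the same cone as $d\tau$. Positivity of the energy–momentum tensor shows that the outward fluxes through the top and lateral boundaries are nonnegative. The lemma follows. ∎

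### 4.4 Proof of Proposition 5

Let $D=(\partial_\tau,\partial_\sigma,\partial_\theta)$, and apply $D^\alpha$ with $|\alpha|\le N$ to $\mathcal F=0$. Apart from $\mathcal PD^\alpha\Phi$, every resulting term contains only derivatives of $\Phi$ of order at most $N+1$. At most one factor in each term has order above $N/2+2$. A factor $\partial_\theta^{N+1}\Phi$ can come only from $h\tilde F_1$. Hence (20) gives
$$|\mathcal PD^\alpha\Phi|\le C_N\Big(1+\sum_{|\beta|\le N}\big(|\nabla D^\beta\Phi|+|D^\beta\Phi|\big)\Big).$$
Integration from $\sigma=0$ gives $\int e^{-\varpi f}\psi^2\le C\int e^{-\varpi f}\psi_\sigma^2$, with $C$ independent of $\varpi$ because the weight increases with $\sigma$.

Apply Lemma 6 to each $D^\alpha\Phi$, sum, and fix $\varpi$ large enough to absorb the right side. The initial terms are bounded by (12). We obtain $\|\Phi\|_{H^N(\mathcal D_{\tau'})}\le C_N$.

The slices of $\mathcal D_{\tau'}$ shrink as $\tau$ increases. Integrating in $\tau$ from $0$ and using Sobolev's inequality on the slices gives $\|\Phi\|_{C^{N-3}}\le C_N$, uniformly in $\tau'$. Now (18) gives $\Phi_{\tau\sigma}=o(1)$ in $C^{N-5}$. Since
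$$\Phi-\Phi^0=-\int_0^\tau\!\!\int_\sigma^0\Phi_{\tau\sigma},$$
we get $\Phi-\Phi^0=o(1)$ in $C^{N-5}$. As $N-5\ge N/2+2$, this improves (20).

It remains to justify the continuity argument. At $\tau=0$ we have $K=0$ and $S=\sigma$. There (12) and (18) show that $\Phi_\tau$ and all its derivatives are $o(1)$. So our assumptions hold for small $\tau'$.

Suppose they hold for all $\tau<\tau'$, where $\tau'<\tau_*$. Then $S$ is Lipschitz, and $1-K_{ww}U_{ss}=1/\mu$ is bounded below. Since $U$ is smooth near $\tau'$, the implicit function theorem continues $S$ past $\tau'$, with $\mu>0$. Finally, $N$ is arbitrary, and (19) follows in the same way as (21). ∎

### 4.5 Consequences

In case (B), (19) and $\mu>0$ give
$$M\Theta(\tau_*)\le1+o(1),\tag{25}$$
so $\tau_*<\bar\tau$ and $T^*<\infty$. Thus $\tau_*=\tau(T^*)$ in both cases.

On $-17\le\sigma\le-3$, (12) gives $\Phi_\sigma=o(1)$ and $S=\sigma+o(1)$, with all derivatives. Hence the image of the transformation contains $-16\le s\le0$. On that set, (13) and (16) give
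$$|\partial\phi|\le Cat^{-1/2},\qquad|\phi|\le Ca\delta t^{-1/2},\qquad|D^2U|\le C/\mu.\tag{26}$$

Moreover, $U=\mathcal O(1)$ and $U_s=o(1)$ on $-16\le s\le-4$. There the first line of (14) has the form $(Y+c)U_s$ with $Y=\partial_\tau+o(1)$. The other lines have the form $\zeta F$, and $s$ enters the coefficients explicitly only through $\delta s$. Apply Lemma 3 on $-16+\tau/\bar\tau\le s\le-4-\tau/\bar\tau$, using (12). We conclude that
$$U\text{ is $s$-slow for }-15\le s\le-5,\quad t_1\le t<T^*.\tag{27}$$

## 5. The interior when $\ell<\infty$

In this section $\Lambda$ is bounded, $\zeta$ is comparable to $\delta$, and $\varepsilon=a+b\delta^{-1/2}\to0$.

**Proposition 7.** *On $\{s\le-10,\ t_1\le t<T^*\}$, the bounds of Theorem 1 hold, and $|\partial^2\phi|\le C\varepsilon/\delta$.*

### 5.1 Reduction to the whole plane

Let $u=r-t=\delta s$. For $u\ge-10\delta$, replace $U$ by its Taylor polynomial of degree 20 in $u$ at $u=-10\delta$. Multiply this polynomial by a fixed cutoff equal to $1$ for $u\le\frac12$ and to $0$ for $u\ge1$. By (27), the replacement has bounded derivatives in $(\rho,u,\theta)$.

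For the rest of this section, $\phi$ denotes the resulting $C^{20}$ function. It satisfies
$$g^{\alpha\beta}(\partial\phi)\,\partial_\alpha\partial_\beta\phi=f,$$
with $f$ supported in $-10\delta\le u\le1$. Use (14) with $(\delta,a,\Lambda)$ replaced by $(1,a\delta,1)$. It shows that $f$ is $a\delta\rho^4$ times a function with bounded derivatives in $(\rho,u,\theta)$.

Translate time so that $t=2$ becomes $t=0$. The initial time is now $t_0=-1+10\delta$, and $\phi$ is supported in $r\le t+3$. Let $Z$ range over
$$\delta\partial_\alpha,\qquad\partial_\theta,\qquad t\partial_i+x_i\partial_t,\qquad t\partial_t+r\partial_r.$$
With $\|\cdot\|$ the norm of $L^2(\mathbb R^2)$, put
$$|\psi|_k=\sum_{|I|\le k}|Z^I\psi|,\qquad\alpha_k=\delta^{-1}\big\||\partial\phi|_k\big\|,\qquad\beta_k=\big\||\partial^2\phi|_k\big\|.$$

On the support of $f$, each $Z$ is a combination of $\rho\partial_\rho,\partial_u,\partial_\theta$ with regular coefficients. Hence
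$$\big\||f|_{14}+|\partial f|_{14}\big\|\lesssim a\delta(3+t)^{-3/2}.\tag{28}$$

In the initial layer we now have $r+t=\delta v$ and $r-t=2+\delta s$. So each $Z$ is a combination of $\partial_v,\delta^{-1}\partial_s,\partial_\theta$ with $s$-slow coefficients. At $t=t_0$, Lemma 4(c) gives $|\partial\phi|_k\lesssim b+a\delta$ on the shell $-21\le s\le-10$, which has area $O(\delta)$. Outside this shell all derivatives of $\phi$ are $O(a\delta)$. Therefore
$$\alpha_{14}(t_0)\lesssim\varepsilon,\qquad\beta_{11}(t_0)\lesssim(b+a\delta)\delta^{-1/2}\lesssim\delta^\eta.\tag{29}$$

### 5.2 Pointwise estimates

Let
$$d_0=\delta+|t|,\qquad d_+=d_0+r,\qquad d_-=\delta+\big|r-|t|\big|,\qquad\bar\partial_i=\partial_i+\operatorname{sgn}(t)\tfrac{x_i}r\partial_t.$$
The standard vector field inequalities [7, Ch. VI], rescaled by $\delta$, are
$$d_-|\partial\psi|+d_+|\bar\partial\psi|\lesssim\sum_Z|Z\psi|,\qquad(d_+d_-)^{1/2}|\psi|\lesssim\big\||\psi|_2\big\|.\tag{30}$$
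We also use the standard algebraic facts from the same source. The commutator $[Z,\partial]$ is a constant combination of derivatives, and $[Z,\Box]$ is a constant multiple of $\Box$. Applying $Z$ to a multilinear null form gives a sum of null forms. A null form is bounded by a sum of products in each of which one derivative is $\bar\partial$.

For $|I|\le k$ and $\alpha=\alpha_{k+3}$, we have
$$|\partial Z^I\phi|+d_-|\partial^2Z^I\phi|+d_+|\bar\partial\partial Z^I\phi|\lesssim\frac{\alpha\delta}{(d_+d_-)^{1/2}},\qquad|\bar\partial Z^I\phi|\lesssim\frac{\alpha\delta}{d_+}.\tag{31}$$
The first bound is immediate from (30). For the second, it suffices to show $|ZZ^I\phi|\lesssim\alpha\delta$. Fix a point and let $d$ be its value of $d_+$. At radius $2d$ on the same ray, both $d_\pm$ are comparable to $d$, so $|ZZ^I\phi|\lesssim d|\partial Z^I\phi|\lesssim\alpha\delta$ there. Integrating back along the ray adds at most $C\alpha\delta d^{-1/2}\int_0^{2d}d_-^{-1/2}dr\lesssim\alpha\delta$.

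Put $w=\delta d_-^{-2}$ and
$$\mathcal N(\psi)=d_0^{-1}|\partial\psi|+(w/d_0)^{1/2}|\bar\partial\psi|.$$
A *basic term* is one of the following:

* a constant coefficient null form $\mathcal Q(\partial\psi_1,\partial^2\psi_2)$;
* a bounded function times $\partial\psi_1\cdots\partial\psi_l\,\partial^2\psi_{l+1}$, with $l\ge2$.

Suppose one argument of a basic term is $\psi$, and all the others are of the form $Z^I\phi$ with $|I|\le k$. By (30), (31) and $d_\pm\ge\delta$, the term is bounded by
$$C\alpha_{k+3}(1+\alpha_{k+3})^C\cdot\begin{cases}\mathcal N(\psi)&\text{if $\psi$ is differentiated once,}\\ d_0^{-1}|\partial\psi|_1&\text{if $\psi$ is differentiated twice.}\end{cases}\tag{32}$$

### 5.3 The energy inequality

Make the bootstrap assumption
$$\alpha_{10}\le\varepsilon^{1/2}.\tag{33}$$
Let $\mathsf W=(3+t)/\delta$, so that $\int_{t_0}^td_0^{-1}\le2\log\mathsf W$. Write $A\lessapprox A'$ if $A\le\mathsf W^{o(1)}A'$, with the exponent tending to zero uniformly in $t$. Since $\mathsf W\ge2/\delta$, this notation absorbs constants and powers of $\log\mathsf W$.

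**Lemma 8.** *Assume (33). If a vector-valued $\Psi$, supported in $r\le t+3$, satisfies $|g^{\alpha\beta}\partial_\alpha\partial_\beta\Psi|\le C\varepsilon^{1/2}\mathcal N(\Psi)+\mathcal S$, then*
$$\|\partial\Psi(t)\|+\int_{t_0}^t\|\mathcal N(\Psi)\|\lessapprox\|\partial\Psi(t_0)\|+\int_{t_0}^t\|\mathcal S\|.$$

*Proof.* Work separately on $t<0$ and $t>0$, with the multiplier $W\partial_t\Psi$, where
$$W=\exp\Big(\operatorname{sgn}(t)\int_{-\infty}^{r-|t|}\frac{\delta\,dz}{(\delta+|z|)^2}\Big)\in[e^{-2},e^2].$$
The Minkowski part of $g$ produces the positive spacetime density $\frac12Ww|\bar\partial\Psi|^2$. The part $H=g-m$ is $O(\varepsilon^{1/2})$ by (31). Besides a small change in the energy, it produces the errors
$$-\partial_\alpha(WH^{\alpha\beta})\,\partial_\beta\Psi\,\partial_t\Psi+\tfrac12\partial_t(WH^{\alpha\beta})\,\partial_\alpha\Psi\,\partial_\beta\Psi.$$
Use the first null condition and the fact that $\bar\partial W=0$. The errors are bounded by a constant times
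$$\big(|\bar\partial\partial\phi|+w|\bar\partial\phi|+|\partial\phi||\partial^2\phi|+w|\partial\phi|^2\big)|\partial\Psi|^2+\big(|\partial^2\phi|+w|\partial\phi|\big)|\bar\partial\Psi||\partial\Psi|.$$
By (31), this is at most
$$C\varepsilon^{1/2}\mathcal N(\Psi)|\partial\Psi|\le C\varepsilon^{1/2}\big(d_0^{-1}|\partial\Psi|^2+w|\bar\partial\Psi|^2\big).$$
Absorb the last term and apply Gronwall's inequality. This bounds $\sup\|\partial\Psi\|$ and $\big(\iint w|\bar\partial\Psi|^2\big)^{1/2}$, with a loss $\mathsf W^{C\varepsilon^{1/2}}$. The bound for $\int\|\mathcal N(\Psi)\|$ follows by Cauchy–Schwarz. ∎

### 5.4 Proof of Proposition 7

**Step 1: $\alpha_{14}\lessapprox\varepsilon$.** Let $\Psi=(Z^I\phi)_{|I|\le14}$. Each $g^{\alpha\beta}\partial_\alpha\partial_\beta Z^I\phi$ is a sum of terms $Z^Jf$ and basic terms in the $Z^J\phi$. In each basic term, the twice differentiated argument has $|J|\le13$, and all arguments but one have $|J|\le7$. By (32) and (33), these terms are $O(\varepsilon^{1/2}\mathcal N(\Psi))$. The claim follows from Lemma 8, (28) and (29).

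**Step 2: $\beta_{11}\lessapprox\delta^\eta$.** Let $\Psi_k=(Z^I\partial\phi)_{|I|\le k}$. We show by induction on $k\le11$ that
$$\|\partial\Psi_k\|+\int_{t_0}^t\|\mathcal N(\Psi_k)\|\lessapprox\delta^\eta.$$
Differentiate the equation once and apply $Z^I$ with $|I|\le k$. Each basic term on the right has one argument $Z^J\partial\phi$, and $|J|\le k-1$ if that argument is differentiated twice.

If all the other arguments have order at most 7, the term is $O(\varepsilon^{1/2}\mathcal N(\Psi_k))$. Otherwise $|J|\le k-8$, and the other arguments have order at most 11. By (32) and Step 1, the term is then $\lessapprox\mathcal N(\Psi_{k-1})$. Lemma 8, (28), (29) and the induction hypothesis complete the step.

**Step 3: $\alpha_{10}\lesssim\varepsilon$.** By Step 1 and (31), $|\partial\phi|_{11}\lessapprox\varepsilon(\delta/d_0)^{1/2}\le\varepsilon$. Using both null conditions, for $|I|\le10$ we get $|\Box Z^I\phi|\le C|f|_{10}+\mathcal S$, where
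$$\mathcal S\lessapprox\sum_{|J|\le10}|\bar\partial Z^J\phi|\,|\partial^2\phi|_{10}+d_+^{-1}|\partial\phi|_{11}^2+|\partial\phi|_{10}^3\,|\partial^2\phi|_{10}.$$
The last term has norm $\lessapprox\varepsilon\delta^{3/2+\eta}d_0^{-3/2}$, by Step 2.

For $t\le1$, estimate the first term by (31) and the second by Ladyzhenskaya's inequality $\|\psi\|_{L^4}^2\lesssim\|\psi\|\|\nabla_x\psi\|$. Both have norm $\lesssim d_0^{-1}\delta\alpha_{13}\beta_{11}$. Hence
$$\|\mathcal S\|\lessapprox\varepsilon\delta^{1+\eta}d_0^{-1}\qquad(t\le1).$$

For $t\ge1$, integrate $\partial_rZZ^J\phi$ from $r=t+3$ and use (30). This gives
$$|\bar\partial Z^J\phi|\lessapprox\varepsilon\delta t^{-3/2}(1+d_-)^{1/2}.$$
Also $\big\|(1+d_-)|\partial^2\phi|_{10}\big\|\lesssim\beta_{10}+\delta\alpha_{11}\lessapprox\delta^\eta$. The second term has norm $\lessapprox\varepsilon^2\delta^{3/2}t^{-3/2}$. Hence
$$\|\mathcal S\|\lessapprox\varepsilon\delta^{1+\eta}t^{-3/2}\qquad(t\ge1).$$

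Thus $\int\|\mathcal S\|\,dt\lesssim\varepsilon\delta^{1+\eta/2}$. The energy inequality for $\Box$, with (28) and (29), gives $\alpha_{10}\le C\varepsilon$. This improves (33), so the bound holds throughout the interval of existence.

Finally, $d_+d_-\gtrsim\delta^2(t+2)$, so (31) gives the stated bounds for $\partial\phi$ and $\partial^2\phi$. Also
$$|\phi|\lesssim\varepsilon\delta\int_0^{t+3}(d_+d_-)^{-1/2}dr\lesssim\varepsilon\delta\log(1/\delta).\qquad∎$$

## 6. The interior when $\ell=\infty$

We return to the original solution and the variables of §3. Now $\zeta=a^q$. By (25) we have $T\le C/\zeta$ throughout the lifespan, so $r=1+o(1)$ on the support of $\phi$.

**Proposition 9.** *In case (B), if $\ell=\infty$ and $b=O(a\zeta)$, then $|\partial\phi|+\delta|\partial^2\phi|\le Ca\zeta$ on $\{s\le-10,\ t_1\le t<T^*\}$.*

*Proof.* Let $P=(V_s,V_v,\delta r^{-1}V_\theta)$ be the components of $\partial\phi/a$ in the frame $n,\bar n,e$. By Lemma 4(c), (13) and (27), we have $P=\mathcal O(\zeta)$ on both boundary pieces, $T=10$ and $s=-10$. Norms below are taken in $(R,\theta)$ on the half-cylinder $R\le T-10$. Make the bootstrap assumption $\|P\|_{C^1}\le a^{-1/4}\zeta$.

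In this frame the symmetric system reads
$$A^0\partial_TP+A^1\partial_RP+\delta r^{-1}(A^2\partial_\theta P+A^3P)=0,\qquad A^i=A^i(aP,\theta).$$
By rotation invariance of $\Box$, the matrices $A^i(0,\theta)$ are constant. The tame estimate for the squared $H^N$ energy, including the boundary flux, is therefore
$$E_N'\le C_N\big(\delta+a\|P\|_{C^1}\big)E_N+C_N\zeta^2.$$
Since $T\le C/\zeta$, it gives $\|P\|_{H^N}\le C_N\zeta^{1/2}$ for each $N$.

The support of $V$ has length $O(1/\zeta)$ in $R$. Integrating $V_R=P_1+P_2$ and using Cauchy–Schwarz gives $\|V\|_{C^3}\le C$. Hence $\|P_3\|_{C^1}\le C\delta$. Interpolation between $C^1$ and $C^{4q+1}$ gives
$$\|P\|_{C^2}\le C(a^{-1/4}\zeta)^{1-1/(4q)}\le Ca^{-1/2}\zeta.$$
Equation (10) now yields
$$\|V_{sv}\|_{C^1}\lesssim\delta\|P\|_{C^1}+\delta^2+a\|P\|_{C^1}\|P\|_{C^2}\lesssim\delta\|P\|_{C^1}+\zeta^2.$$
Integrate $\partial_vP_1=V_{sv}=\partial_sP_2$ along the lines $s=\text{const}$ and $v=\text{const}$, starting from the boundary. Gronwall's inequality gives $\|P\|_{C^1}\le C\zeta$. This closes the bootstrap and proves the claim. ∎

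## 7. Proofs of the theorems

**Theorem 1.** In case (G), (19) gives
$$\mu\ge1-\frac{\ell M}{q-2}-o(1),$$
which is bounded below by a positive constant. By (26) and Proposition 7, $\partial\phi$ is small and $\partial^2\phi$ is bounded on $[t_1,T^*)\times\mathbb R^2$. Hence $T^*=\infty$. The stated bounds follow from §3, (26) and Proposition 7. ∎

**Theorem 2.** We are in case (B), so $T^*<\infty$ and (25) holds, where
$$M\Theta(\tau_*)=\frac{Ma^q}{(q-2)\delta}\Big(t_1^{-(q-2)/2}-(T^*)^{-(q-2)/2}\Big).\tag{34}$$
If $\ell=\infty$, then $T^*\to1$, and (34) equals $(1+o(1))\frac{Ma^q}{2\delta}(T^*-t_1)$. Since $\frac{a^q}\delta(t_1-1)=10a^q\to0$, this proves (ii).

In (i) and (iii), Proposition 7 or Proposition 9 controls the interior up to $T^*$. Together with (26), this shows that $\partial\phi$ stays uniformly small. If $\mu$ had a positive lower bound, $\partial^2\phi$ would be bounded and the solution would extend past $T^*$. Thus $\inf\mu=0$.

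By (19), it follows that $M\Theta(\tau_*)\ge1-o(1)$. With (25) we get $M\Theta(\tau_*)\to1$, and (34) gives both limits. Finally, $K_{ww}U_{ss}=1-1/\mu$ by (17), so $\partial_r^2\phi=a\rho U_{ss}/\delta$ is unbounded. ∎
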